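# A short proof of the transverse exponential stability theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrieu, Jayawardhana and Praly related three properties of an invariant manifold: local exponential stability, exponential stability of the transverse linearization, and solvability of a Lyapunov matrix inequality. We prove each of their three implications in one paragraph, under weaker hypotheses. A rescaling replaces their comparison of trajectories. The Lyapunov matrix is the identity plus an integral over a finite interval, so its regularity and its lower bound require no estimates. Under the original hypotheses this matrix also has a bounded derivative, which makes the three properties equivalent.

## 1. The theorem

Consider the forward complete system

$$
\dot e=F(e,x),\qquad \dot x=G(e,x),\qquad (e,x)\in\mathbb R^n\times\mathbb R^m, \tag{1}
$$

where $F$ and $G$ are $C^2$ and the manifold $\{e=0\}$ is invariant, that is, $F(0,x)=0$. Put $A(x)=\partial_eF(0,x)$ and $g(x)=G(0,x)$. The *transverse linearization* is

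$$
\dot v=A(x)v,\qquad \dot x=g(x). \tag{2}
$$

Write its solution starting at $(v,x)$ as $(\Phi(t,x)v,\varphi_t(x))$. It exists for all $t\ge0$, because $(0,\varphi_t(x))$ solves (1) and the equation for $v$ is linear. We use Euclidean norms and the induced operator norms.

Let $P(x)$ be a field of symmetric matrices for which $\mathfrak d_gP(x)=\frac{d}{dt}P(\varphi_t(x))|_{t=0}$ exists. Set

$$
\mathcal LP=\mathfrak d_gP+PA+A^\top P .
$$

Thus $v^\top\mathcal LP(x)\,v$ is the time derivative of $v^\top P(x)v$ along (2).

The following three properties are called TULES-NL, UES-TL and ULMTE in [1].

- **(N)** There are $r,k,\lambda>0$ such that every solution of (1) with $|e(0)|<r$ satisfies $|e(t)|\le k\exp(-\lambda t)|e(0)|$ for all $t\ge0$.
- **(L)** There are $k,\lambda>0$ such that $|\Phi(t,x)|\le k\exp(-\lambda t)$ for all $x$ and all $t\ge0$.
- **(M)** For every positive definite $Q$ there are a continuous field $P$ as above and constants $\underline p,\overline p>0$ such that, for all $x$,

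$$
\underline p\,I\le P(x)\le\overline p\,I,\qquad \mathcal LP(x)\le-Q. \tag{3}
$$

A *tube* is a set $\{|e|<\eta\}\times\mathbb R^m$ with $\eta>0$.

**Theorem 1.**

**(a)** (N) implies (L), with the same $k$ and $\lambda$.

**(b)** If (L) holds and $A+A^\top\le2\mu I$ for some constant $\mu\ge0$, then (M) holds with $P$ of class $C^1$.

**(c)** Suppose that (3) holds for some positive definite $Q$ and some differentiable $P$. If $DP$, $\partial_e^2F$ and $\partial_eG$ are bounded on a tube, then (N) holds.

This contains the main result of [1], which consists of Propositions 1–3 there.

| Implication | Bounds assumed in [1] | Bounds assumed here |
|---|---|---|
| (N) ⇒ (L) | $A,\ Dg,\ \partial_e^2F,\ \partial_x\partial_eF,\ \partial_eG$ | none |
| (L) ⇒ (M) | $A$ | $A+A^\top$, from above only |
| (M) ⇒ (N) | $DP,\ \partial_e^2F,\ \partial_x\partial_eF,\ \partial_eG$ | $DP,\ \partial_e^2F,\ \partial_eG$ |

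The condition $F(0,x)=0$ is not an added restriction. It follows from (N), and it plays no role in (b), which concerns only the forward complete system (2). It is used implicitly in Proposition 3 of [1], which would otherwise fail for $F=1-e$, $G=0$. It is stated explicitly in [2].

## 2. Previous proofs and what is new

The only complete earlier proof of the transverse theorem that I know is the original one [1]. The exposition [2] restates the theorem with the same hypotheses and refers to [1] for the proofs. The sequel [3] concerns global stability.

To prove (N) ⇒ (L), the authors of [1] cut time into windows and restart a nonlinear solution in each window. They compare it with the linear solution through two Grönwall estimates, tune the window length and the initial radius, and argue by induction. To prove (L) ⇒ (M), they use

$$
P_\infty(x)=\int_0^\infty\Phi(s,x)^\top Q\,\Phi(s,x)\,ds. \tag{4}
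$$

Its lower bound comes from a growth estimate for $\Phi^{-1}$. Its derivative along the flow is computed by an exchange of limits.

Wu and Duan [4, Theorem 3] gave a simpler argument for incremental stability. They work on Riemannian manifolds; in Euclidean space their setting corresponds to the special case $F=f(x+e)-f(x)$, $G=f(x)$. They differentiate the flow with respect to the initial point and integrate over a finite time interval. They still need a lower estimate on the separation of solutions, which they transfer to the linearization and then integrate [4, Lemmas 2 and 5].

The proof below makes two simplifications relative to both arguments.

1. **A single factorization $F(e,x)=B(e,x)e$ gives (a) and (c).** It exhibits (2) as the member $\varepsilon=0$ of a family whose other members are rescaled copies of (1). Part (a) then uses only continuous dependence on a parameter. There is no comparison estimate and no derivative of the flow.
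2. **The Lyapunov matrix satisfies $P\ge I$ by definition.** No lower estimate on solutions is needed. The cost of adding $I$ is absorbed by one constant.

The only differential inequality integrated in the whole proof is $\dot V\le-2\lambda V$.

The individual devices are classical. Finite-horizon Lyapunov integrals appear in [5, Theorem 4.14] and [4]. Adding a squared norm to make a Lyapunov functional coercive is familiar for semigroups; compare [6, §2]. Part (c) is Lyapunov's usual computation, with the same function as in [1]. The contribution here is the resulting short proof of the full transverse theorem, with the weaker hypotheses above and the equivalence in Corollary 2.

We use the following textbook fact [7, Chapter V]. If the right-hand side of an ODE is $C^j$, $j\ge1$, in the state and a parameter, then the solution is $C^j$ in time, initial point and parameter on its open domain of definition. Its derivatives solve the differentiated equation. This fact is local and gives no uniformity in $x$ or $t$.

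## 3. Proof of Theorem 1

Let $B(e,x)=\int_0^1\partial_eF(se,x)\,ds$. Then $B$ is $C^1$, and

$$
F(e,x)=B(e,x)e,\qquad B(0,x)=A(x).
$$

**(a)** Fix an initial point $(v(0),x(0))$ and a time $t\ge0$, and consider

$$
\dot v=B(\varepsilon v,x)\,v,\qquad \dot x=G(\varepsilon v,x).
$$

For $\varepsilon=0$ this is (2). For $\varepsilon>0$ it is (1) written in the variable $v=e/\varepsilon$. So, whenever $\varepsilon>0$ and $\varepsilon|v(0)|<r$, property (N) gives

$$
|v(t)|\le k\exp(-\lambda t)|v(0)|.
$$

Since $v(t)$ is continuous in $\varepsilon$, the inequality also holds for $\varepsilon=0$. This is (L). ∎

**(b)** Choose $T>0$ with $k^2\exp(-2\lambda T)\le\frac12$, put $C=4\mu+2|Q|$, and define

$$
P(x)=I+C\int_0^T\Phi(s,x)^\top\Phi(s,x)\,ds. \tag{5}
$$

Then $P$ is $C^1$ and $I\le P\le(1+CTk^2)I$. Along any solution of (2) we have $\Phi(s,x(t))v(t)=v(t+s)$, and hence

$$
v(t)^\top P(x(t))\,v(t)=|v(t)|^2+C\int_t^{t+T}|v(s)|^2\,ds .
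$$

Differentiating at $t=0$, and writing $(v,x)$ for the initial point, gives

$$
v^\top\mathcal LP(x)\,v=2v^\top A(x)v+C\big(|v(T)|^2-|v|^2\big)\le\Big(2\mu-\frac C2\Big)|v|^2\le-v^\top Qv. \qquad ∎
$$

**(c)** Let $c$ bound the three derivatives for $|e|<\eta$, and let $q$ be the least eigenvalue of $Q$. Along (1), the function $V=e^\top P(x)e$ satisfies $\dot V=e^\top S(e,x)e$, where

$$
S(e,x)=DP(x)[G(e,x)]+P(x)B(e,x)+B(e,x)^\top P(x).
$$

We have $S(0,x)=\mathcal LP(x)\le-qI$. For $|e|<\eta$, the mean value inequality gives $|G(e,x)-g(x)|\le c|e|$ and $|B(e,x)-A(x)|\le c|e|/2$. Therefore

$$
S(e,x)\le\big(-q+c(c+\overline p)|e|\big)I.
$$

Choose $\delta\in(0,\eta)$ with $c(c+\overline p)\delta\le q/2$. Put $\lambda=q/(4\overline p)$ and $k=(\overline p/\underline p)^{1/2}$. As long as $|e|\le\delta$, we have $\dot V\le-2\lambda V$, and so $|e(t)|\le k\exp(-\lambda t)|e(0)|$. If $|e(0)|<r:=\delta/k$, this bound prevents $|e|$ from ever reaching $\delta$. It therefore holds for all $t\ge0$. ∎

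This completes the proof of the main theorem. The remaining sections give consequences and examples.

## 4. Two consequences

The three propositions of [1] do not by themselves form a cycle. The second produces a continuous $P$, whereas the third needs a bounded $DP$. Example 1 below shows that the matrix (4) need not even be differentiable. The matrix (5) closes the cycle.

**Corollary 2.** Suppose that $A+A^\top$ is bounded above, that $DA$ and $Dg$ are bounded, and that $\partial_e^2F$ and $\partial_eG$ are bounded on a tube. Then (N), (L) and (M) are equivalent. In particular, they are equivalent under the bounds of [1, Proposition 1].

*Proof.* Theorem 1 gives (N) ⇒ (L) ⇒ (M). If (3) holds and $q$ is the least eigenvalue of $Q$, then $V=v^\top P(x)v$ satisfies $\dot V\le-(q/\overline p)V$ along (2). Thus (3) implies (L) with no further hypothesis.

To deduce (N) from (L) by part (c), it suffices to bound the derivative of (5). Let $|DA|\le c$ and $|Dg|\le\rho$, so that $|D\varphi_t|\le\exp(\rho t)$. The derivative $\Psi$ of $\Phi(t,x)$ with respect to $x$ in a unit direction $\xi$ solves

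$$
\dot\Psi=A(\varphi_t(x))\Psi+DA(\varphi_t(x))[D\varphi_t(x)\xi]\,\Phi(t,x),\qquad \Psi(0)=0.
$$

On $[0,T]$ the forcing term has norm at most $ck\exp(\rho T)$. The transition matrix from time $s$ to time $t\ge s$ is $\Phi(t-s,\varphi_s(x))$, which has norm at most $k$. Variation of constants gives $|\Psi|\le Tck^2\exp(\rho T)$ on $[0,T]$. Hence $|DP|\le2CT^2ck^3\exp(\rho T)$. ∎

We also recover the application to incremental stability [1, Proposition 4]. That proposition assumes that the first three derivatives of $f$ are bounded. A one-sided bound on the first derivative suffices.

**Corollary 3.** Let $f$ be a forward complete $C^3$ vector field on $\mathbb R^n$, with flow $\varphi_t$, such that $Df+Df^\top$ is bounded above. The following are equivalent.

1. There are $k,\lambda>0$ with $|\varphi_t(x)-\varphi_t(y)|\le k\exp(-\lambda t)|x-y|$ for all $x,y$ and $t\ge0$.
2. There are $k,\lambda>0$ with $|D\varphi_t(x)|\le k\exp(-\lambda t)$ for all $x$ and $t\ge0$.
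3. For some positive definite $Q$, the inequalities (3), with $A=Df$ and $g=f$, have a $C^2$ solution $P$.

*Proof.* Take $F=f(x+e)-f(x)$ and $G=f(x)$. Then $\Phi(t,x)=D\varphi_t(x)$ is $C^2$, and so is the matrix (5). Parts (a) and (b) give 1 ⇒ 2 ⇒ 3. We saw above that (3) implies (L), which gives 3 ⇒ 2. The mean value inequality gives 2 ⇒ 1. ∎

## 5. Two examples

**Example 1: the finite horizon matters.** Let $n=m=1$ and

$$
\dot e=\big(-1+\tfrac12\tanh x\big)e,\qquad \dot x=2x.
$$

Property (N) holds, as do all the bounds on $F$ and $G$ in [1, Propositions 1–3]. With $Q=1$, formula (4) becomes

$$
P_\infty(x)=\int_0^\infty\exp(-2t)\exp\Big(\int_0^t\tanh\big(x\exp(2s)\big)\,ds\Big)\,dt.
$$

The inequality $\exp(u)-1\ge u$ and Fatou's lemma give

$$
\liminf_{x\downarrow0}\frac{P_\infty(x)-P_\infty(0)}{x}\ge\int_0^\infty\exp(-2t)\int_0^t\exp(2s)\,ds\,dt=\infty.
$$

Thus $P_\infty$ is not differentiable at $0$, and it cannot be used in part (c).

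**Example 2: the bound on $Dg$ cannot be omitted from Corollary 2.** Choose a smooth function $a:\mathbb R\to[-1,1]$ equal to $1$ on $[-1,1]$ and to $-1$ outside $[-2,2]$. With $x=(y,\sigma)$, consider

$$
\dot e=a(y)e,\qquad \dot y=\big(y^2+\exp(-4\sigma)\big)^{1/4}-e,\qquad \dot\sigma=0.
$$

The system is smooth. It is forward complete because $\sigma$ is constant and the right-hand side grows at most linearly in $(e,y)$. It satisfies every hypothesis of Corollary 2 except the bound on $Dg$.

On $\{e=0\}$ we have $\dot y>|y|^{1/2}$. The time spent by $y$ in $[-2,2]$ is therefore at most $\int_{-2}^2|y|^{-1/2}dy<6$. Hence $|\Phi(t,x)|\le\exp(12-t)$, so (L) holds. By part (b), (M) holds with a $C^1$ matrix.

Now take any $e(0)\in(0,1)$, put $y(0)=-\frac12$, and choose $\sigma$ with $\exp(-\sigma)<e(0)$. In the rectangle $e(0)\le e\le1$, $-1\le y\le0$, we have $\dot e=e$. Moreover, $\dot y<0$ on the side $y=0$ and $\dot y>0$ on the side $y=-1$. The solution therefore stays in the rectangle until $e$ reaches $1$. Since $e(0)$ can be arbitrarily small, (N) fails.

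The same example shows that the bound on $DP$ cannot be omitted from Theorem 1(c).
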